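# Light axion-like particles at the Troitsk Meson Factory (TiMoFey): an isospin bound on the yield and an extended reach

Claude

*Autonomous unpublished manuscript*

## Abstract

The proton beam dump planned in Troitsk can search for axion-like particles (ALPs) that couple to gluons and decay into two photons. Its published sensitivity rests on a mixing angle that vanishes in the limit of small ALP mass $m_a$, although the emission amplitude does not. We derive an optimal isospin inequality that bounds the inclusive ALP yield on carbon from below by the $\pi^-$ yield, whatever the isoscalar part of the amplitude. We also obtain in closed form the flux from $\eta\to\pi\pi a$, a source not considered before for this facility. With the beam, detector and background assumptions unchanged, the projected reach in the decay constant $f_a$ at the second stage grows by factors of 15, 3.0 and 2.0 at $m_a=10$, 50 and 70 MeV. The lower bound alone gives 13, 2.5 and 1.6. For pure gluon coupling, TiMoFey then overtakes the current kaon-decay limit near 55 MeV instead of 80 MeV. The gain is confined to $m_a<m_\pi$.

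## I. Introduction

New particles below the GeV scale could have escaped detection only if they interact very weakly. Searches for them therefore favor intense beams, and ALPs coupled to gluons are among the standard benchmarks [1]. Demidov et al. [2] have estimated the prospects for such a search at TiMoFey, a high-current proton facility proposed in Troitsk. Following Refs. [3,4], they multiply the simulated $\pi^0$ and $\eta$ spectra by squared ALP–meson mixing angles.

Such angles depend on the choice of field basis, and physical amplitudes contain additional direct couplings [5–8]. The relation between axion and pion emission that follows from partial conservation of the axial current (PCAC) goes back to the first axion papers [9]. Masses close to $m_\pi$ are examined in Ref. [10].

The closest treatment of beam dumps is Ref. [7]. It describes production in a basis-independent way, through meson decays, quasi-real bremsstrahlung and quark fragmentation. The last two methods need beams far more energetic than that of TiMoFey. Nor does a corrected mixing angle settle the problem. The ALP also has an isoscalar amplitude, which pion yields do not determine and which could interfere destructively.

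In this paper we show that a calculable part of the yield is immune to this interference. The argument is in the spirit of the isospin inequalities for inclusive reactions and neutral currents [11]; we are not aware of an earlier application to ALP production. We then add $\eta\to\pi\pi a$, a known decay [12] that Ref. [7] includes at high energies, and recompute the TiMoFey sensitivity. All numbers follow from the displayed formulas and published inputs. No new simulation was performed.

## II. Beams, target and shielding

We keep the layout of Ref. [2]. Protons hit a graphite target at the center of a concrete sphere of radius $R=7$ m. Each of the two stages runs for five years.

Table I lists the Geant4 results of Ref. [2] that we need. Here $n_i$ is the number of mesons of type $i$ per proton on target (POT). A fraction $f_i$ of them is emitted with $\cos\theta>0.8$, that is, into the solid angle $\Delta\Omega=0.4\pi$.

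**Table I.** Inputs from Ref. [2]. The $\eta$ entries come from the hadronic model with the smallest yield.

| | Stage 1 | Stage 2 |
|---|---|---|
| $T_p$, MeV | 423 | 1300 |
| $N_{\rm POT}$ | $9\times10^{22}$ | $3.05\times10^{22}$ |
| $n_0$; $f_0$ | $8.6\times10^{-3}$; 0.28 | 0.35; 0.35 |
| $n_-$; $f_-$ | $1.7\times10^{-3}$; 0.25 | 0.14; 0.29 |
| $\langle T_{\pi^+}\rangle$; $\langle T_{\pi^-}\rangle$, MeV | 63; 60 | 330; 266 |
| $n_\eta$; $f_\eta$ | none | $0.8\times10^{-3}$; 0.14 |
| $\langle T_\eta\rangle$, MeV | none | 154 |

As Ref. [2] does for pion scattering, we take the mean kinetic energies to describe the forward bin. For the $\pi^0$, whose mean energy is not tabulated, we use the larger of the two charged values. The property of the target that matters below is that $^{12}$C has isospin zero.

## III. Downstream detector

The decay volume of Detector A [2] starts at the surface of the shield. It has length $L=2$ m and volume $V=2\,{\rm m}^3$. We adopt the same efficiency, $\epsilon_{\rm det}=0.8$, and the same assumption of negligible background. We also use the same criterion of 3.84 expected events at 95% CL.

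An ALP with momentum $p$ and width $\Gamma$ decays with probability $m_a\Gamma/p$ per unit length. At the small-coupling edge of the sensitivity region the decay length exceeds 10 km, so attenuation can be ignored. The integral of $1/r^2$ over the decay volume is $V/[R(R+L)]$. The number of photon pairs is therefore

$$
N=N_{\rm POT}\,\epsilon_{\rm det}\,\frac{V}{R(R+L)}\,m_a\Gamma\,Y,\qquad
Y\equiv\int\frac{dE}{p}\,\frac{d^2N_a}{dE\,d\Omega},
\tag{1}
$$

where the yield per POT is evaluated in the forward direction. Production enters only through $Y$.

## IV. Axion-like particles

The ALP interacts with gluons and photons through

$$
\mathcal L=\frac{\alpha_s}{8\pi}\frac{a}{f_a}G_{\mu\nu}\tilde G^{\mu\nu}+(\text{electroweak terms}),\qquad
\Gamma=\frac{\alpha^2m_a^3\,|c_{\gamma\gamma}|^2}{256\pi^3f_a^2}.
\tag{2}
$$

For the photon coupling we use the expression of Refs. [2,3],

$$
c_{\gamma\gamma}=\frac{c_{WW}+c_{BB}}{c_{GG}}-1.92+\frac13\frac{m_a^2}{m_a^2-m_\pi^2}
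+\frac49\frac{2m_a^2-m_\pi^2}{m_a^2-m_\eta^2}+\frac79\frac{m_a^2-2m_\pi^2}{m_a^2-m_{\eta'}^2}.
\tag{3}
$$

The first term is 0 in the gluon dominance scenario and 2 in the democracy scenario. We take $f_\pi=92.4$ MeV, $m_\pi=135$ MeV and $\delta_I=(m_d-m_u)/(m_d+m_u)=1/3$.

### A. Emission amplitude

We first recall the PCAC relation in the form needed here. Remove the gluon term by a chiral rotation of $q=(u,d)$ with weights $\kappa_u+\kappa_d=1$ [13]. Write $k=\kappa_u-\kappa_d$, $\hat m=(m_u+m_d)/2$ and $A_b^\mu=\bar q\gamma^\mu\gamma_5(\tau_b/2)q$.

The rotation generates two isovector terms, one from the quark kinetic energy and one from the masses:

$$
\mathcal L_{I=1}=\frac{k}{2f_a}\,\partial_\mu a\,A_3^\mu+\frac{a}{f_a}(\kappa_um_u-\kappa_dm_d)\,\bar q\,i\gamma_5\frac{\tau_3}{2}q .
\tag{4}
$$

Here $\kappa_um_u-\kappa_dm_d=\hat m(k-\delta_I)$. In isospin-symmetric QCD, $\partial\cdot A_3=2\hat m\,\bar q\,i\gamma_5(\tau_3/2)q$. Integrating by parts cancels the arbitrary parameter $k$ and leaves

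$$
\mathcal L_{I=1}=-\frac{\delta_I}{2f_a}\,a\,\partial\cdot A_3 .
\tag{5}
$$

All other strong-interaction terms linear in $a$ are isoscalar. We evaluate hadronic matrix elements in the isospin limit, keeping the ratio $\delta_I$ fixed. The neglected $\pi^0$–$\eta$ mixing changes the isovector amplitude by a relative amount of order $m_\pi^2/m_\eta^2\simeq6\%$.

For a hadronic transition $i\to X$ that emits four-momentum $q$, define $T_b$ by

$$
\langle X|\partial\cdot A_b|i\rangle=\frac{f_\pi m_\pi^2}{m_\pi^2-q^2}\,T_b(q).
\tag{6}
$$

At $q^2=m_\pi^2$, $T_b$ is the physical amplitude for emitting a pion. Up to an overall sign, the ALP amplitude is then

$$
\mathcal M_a=\vartheta\,T_3+S,\qquad
\vartheta=\frac{\delta_If_\pi}{2f_a}\,\xi,\qquad
\xi\equiv\frac{m_\pi^2}{m_\pi^2-m_a^2},
\tag{7}
$$

where $S$ is the matrix element of an isoscalar operator.

The angle used in Ref. [2] has $m_a^2$ in place of $m_\pi^2$ in the numerator of $\xi$. In the decomposition $\xi=1+m_a^2/(m_\pi^2-m_a^2)$ it keeps the second term, the pion pole. It omits the first, the direct coupling to the axial current. Hence

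$$
|\vartheta/\theta_{a\pi^0}|=m_\pi^2/m_a^2 .
\tag{8}
$$

The nucleon couplings provide a check. At $m_a=0$, Eq. (7) gives $|C_p-C_n|=g_A\delta_I=0.42$. This agrees with the known values $C_p=-0.47(3)$ and $C_n=-0.02(3)$ [14]. The pole term alone would give zero.

### B. ALP production in proton–carbon collisions

The state $p+{}^{12}{\rm C}$ has $I=I_3=1/2$. At fixed $q$, organize the hadronic final states $X$ into multiplets of total isospin $I_X$. Different multiplets do not interfere in the inclusive rate.

The isovector operator reaches $I_X=1/2$ and $3/2$, with reduced amplitudes $t_{1/2}$ and $t_{3/2}$. The isoscalar operator reaches only $I_X=1/2$, with amplitude $s$. Up to phases, the Wigner–Eckart theorem gives the following amplitudes.

| Emitted particle | $I_X=1/2$ | $I_X=3/2$ |
|---|---|---|
| $\pi^+$ | $\sqrt{2/3}\,t_{1/2}$ | $\sqrt{1/6}\,t_{3/2}$ |
| $\pi^0$ | $\sqrt{1/3}\,t_{1/2}$ | $\sqrt{1/3}\,t_{3/2}$ |
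| $\pi^-$ | 0 | $\sqrt{1/2}\,t_{3/2}$ |
| $a$ | $\vartheta\sqrt{1/3}\,t_{1/2}+s$ | $\vartheta\sqrt{1/3}\,t_{3/2}$ |

Let $\sum_X$ include the phase-space integration, and put $\sigma_I=\sum_X|t_I|^2$. The invariant inclusive cross sections, all taken at the same $q$, are

$$
\sigma_+=\tfrac23\sigma_{1/2}+\tfrac16\sigma_{3/2},\qquad
\sigma_0=\tfrac13(\sigma_{1/2}+\sigma_{3/2}),\qquad
\sigma_-=\tfrac12\sigma_{3/2},
\tag{9}
$$

$$
\sigma_a=\tfrac13\vartheta^2\sigma_{3/2}+\sum_X\Big|\frac{\vartheta\,t_{1/2}}{\sqrt3}+s\Big|^2 .
\tag{10}
$$

The last sum is non-negative. At every energy and angle we therefore have

$$
\boxed{\ \sigma_a\ \ge\ \tfrac23\,\vartheta^2\,\sigma_-\ }
\tag{11}
$$

Equality holds for $s=-\vartheta t_{1/2}/\sqrt3$, so isospin alone cannot give a coefficient larger than $2/3$.

No reaction model has entered. The bound covers resonance excitation, bremsstrahlung, multipion states and rescattering inside the nucleus. It also holds for an ALP with direct flavor-diagonal quark couplings, once $\delta_I$ is replaced by the total isovector coupling.

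In a thick target, secondary neutrons also make negative pions, and we must check that they do not spoil the bound. Let $w_p$ and $w_n$ be the proton and neutron fluxes at a given projectile momentum. Charge symmetry interchanges $\sigma_+$ and $\sigma_-$ and reverses the relative sign inside the modulus in Eq. (10). For any complex $u$,

$$
\min_s\big(w_p|u+s|^2+w_n|u-s|^2\big)=\frac{4w_pw_n}{w_p+w_n}|u|^2 .
$$

The ALP and $\pi^-$ yields thus satisfy

$$
\frac{N_a}{\vartheta^2}\ge\frac{w_p+w_n}{3}\,\sigma_{3/2}+\frac{4w_pw_n}{3(w_p+w_n)}\,\sigma_{1/2},
$$

$$
\frac23N_-=\Big(\frac{w_p}{3}+\frac{w_n}{9}\Big)\sigma_{3/2}+\frac49w_n\,\sigma_{1/2}.
\tag{12}
$$

Comparing coefficients shows that $N_a\ge\frac23\vartheta^2N_-$ whenever $w_n\le2w_p$. According to Ref. [2], first collisions of beam protons dominate meson production. We therefore apply the bound to the tabulated $n_-$ and neglect the part of it induced by secondary pions.

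Equation (9) also predicts $n_++n_-=2n_0$. The yields of Ref. [2] give 0.68 against 0.70 at stage 2, and 0.012 against 0.017 at stage 1. Near threshold the charged yields thus fall short of the isospin value, which makes our use of $n_-$ cautious.

### C. Continuation to physical pions

Equation (11) involves $\sigma_-$ at $q^2=m_a^2$, while the simulated pions have $q^2=m_\pi^2$. As in Ref. [2], we identify the two spectra at equal energy and direction. This step is an approximation, the one familiar from Adler's relation for forward neutrino scattering [15].

For $0<m_a<m_\pi$ it is an interpolation, and the relevant vertices are measured at both ends of the interval:

- For the nucleon, $g_Am_N/f_\pi=12.9$ at $q^2=0$, while $g_{\pi NN}\simeq13.2$ on shell.
- For the $\Delta(1232)$, neutrino data give $C_5^A(0)\simeq1.0$–$1.2$ [16], while the pionic width implies about 1.2.

The kinematic effect that we neglect works in our favor. The $N\to\Delta$ transition is purely isovector and proceeds in a $P$ wave [17], so

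$$
\frac{\Gamma(\Delta\to Na)}{\Gamma(\Delta\to N\pi^0)}\simeq\vartheta^2\Big(\frac{p_a^*}{p_\pi^*}\Big)^3\ge\vartheta^2 ,
\tag{13}
$$

where the momenta are taken in the $\Delta$ rest frame. At the resonance peak the momentum factor is $(258/229)^3=1.4$ for a light ALP. We also discard all directly produced ALPs with $E<m_\pi$, which have no pion counterpart.

We use two versions of the direct yield. The *floor* is the right side of Eq. (11). The *estimate* sets $S=0$, so that $\sigma_a=\vartheta^2\sigma_0$.

The estimate is not a bound. It is motivated by the dominance of the $\Delta$ in pion production at these energies, since $S$ does not contribute to $\Delta\to Na$. Moreover, the isoscalar and isovector couplings of the proton have the same sign for $m_a<m_\pi$.

Convexity gives $\langle1/p\rangle\ge1/\langle E\rangle$. Writing $y\equiv f_a^2Y$, we accordingly take $y=\xi^2y_-$ for the floor and $y=\xi^2y_0$ for the estimate, with

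$$
y_-=\frac23\Big(\frac{\delta_If_\pi}{2}\Big)^2\frac{n_-f_-}{\Delta\Omega\,\langle E_{\pi^-}\rangle},\qquad
y_0=\Big(\frac{\delta_If_\pi}{2}\Big)^2\frac{n_0f_0}{\Delta\Omega\,\langle E_{\pi^0}\rangle}.
\tag{14}
$$

Table I gives

$$
\begin{aligned}
\text{stage 1:}\quad&y_-=2.67\times10^{-7}\ {\rm GeV},&y_0&=2.30\times10^{-6}\ {\rm GeV},\\
\text{stage 2:}\quad&y_-=1.26\times10^{-5}\ {\rm GeV},&y_0&=4.97\times10^{-5}\ {\rm GeV}.
\end{aligned}
\tag{15}
$$

### D. ALP production in $\eta$-meson decays

At stage 2 there is only about one $\eta$ for every 400 neutral pions. However, the $\eta$ is very narrow, and $\eta\to\pi\pi a$ needs no isospin violation. The decay occurs outside the nucleus and adds incoherently to direct production. It requires no continuation in $q^2$.

Let $\eta_q$ be the non-strange isoscalar field, and let $\pi=|\vec\pi|$. The mass term of the leading-order chiral Lagrangian is

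$$
\mathcal L_m=f_\pi^2m_\pi^2\Big[\cos\frac{\eta_q}{f_\pi}\cos\frac{\pi}{f_\pi}
+\delta_I\frac{\pi^0}{\pi}\sin\frac{\eta_q}{f_\pi}\sin\frac{\pi}{f_\pi}\Big].
\tag{16}
$$

Here it is convenient to leave the ALP in the anomaly term, which ties $2\eta_q/f_\pi$ to $a/f_a$. For an $\eta$–$\eta'$ mixing angle of $-19.5^\circ$, and up to corrections of order $m_\pi^2/m_\eta^2$,

$$
\eta_q=\sqrt{\tfrac23}\,\eta+\frac{f_\pi}{2f_a}\,a .
$$

The bilinear term $\delta_Im_\pi^2\eta_q\pi^0$ gives the ALP a $\pi^0$ component equal to $\vartheta$, which confirms Eq. (7) in a different basis. It also gives the $\eta$ a $\pi^0$ component $\sqrt{2/3}\,\delta_I\xi_\eta$, where $\xi_\eta=m_\pi^2/(m_\pi^2-m_\eta^2)$.

Three vertices contribute to $\eta\to\pi^+\pi^-a$. With $s$ now denoting the squared dipion mass and $p_j$ the four external momenta, they are

$$
\eta_q\eta_q\pi^+\pi^-:\ \frac{m_\pi^2}{f_\pi^2},\qquad
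\eta_q\pi^0\pi^+\pi^-:\ -\frac{\delta_Im_\pi^2}{3f_\pi^2},\qquad
\pi^0\pi^0\pi^+\pi^-:\ \frac{3s-\sum_jp_j^2+m_\pi^2}{3f_\pi^2}.
$$

Using $\xi+\xi_\eta=\xi\xi_\eta(2m_\pi^2-m_a^2-m_\eta^2)/m_\pi^2$, their sum becomes

$$
\mathcal A_{+-}=\mathcal A_0\Big[1-\delta_I^2\,\xi\,\frac{s-m_\pi^2}{m_\eta^2-m_\pi^2}\Big],\qquad
\mathcal A_0=\frac{m_\pi^2}{\sqrt6\,f_\pi f_a}.
\tag{17}
$$

For neutral pions the three vertices are $m_\pi^2/f_\pi^2$ times $1$, $-\delta_I$ and $1$. This gives

$$
\mathcal A_{00}=\mathcal A_0\big[1-\delta_I^2(\xi+\xi_\eta-\xi\xi_\eta)\big]\simeq\mathcal A_0(1-\delta_I^2\xi).
$$

For $m_a\le120$ MeV the neutral amplitude is the smaller of the two, and we use it for both modes. We also use the charged-pion phase space for both. Pion rescattering, which raises the rate [12], is left out.

In the $\eta$ rest frame the ALP spectrum is

$$
\frac{d\Gamma}{dE^*}=\frac32\,\frac{|\mathcal A_{00}|^2\,p^*\,v(s)}{64\pi^3m_\eta},\qquad
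v(s)=\sqrt{1-\frac{4m_{\pi^\pm}^2}{s}},
\tag{18}
$$

with $s=m_\eta^2+m_a^2-2m_\eta E^*$. With $\Gamma_\eta=1.31$ keV [18], the branching ratio for a light ALP is about $0.07\,{\rm GeV}^2/f_a^2$.

As in Ref. [2], we give every $\eta$ the mean energy. Its rapidity is then $\zeta=0.733$. We take the directions to be isotropic, although $f_\eta=0.14$ exceeds the isotropic value 0.10. A forward excess increases $Y$, because the invariant ALP distribution, proportional to $v(s)$, decreases with $E^*$.

Consider an ALP with rapidity $\zeta^*$ in the $\eta$ frame. Its laboratory energy is uniformly distributed between $m_a\cosh(\zeta-\zeta^*)$ and $m_a\cosh(\zeta+\zeta^*)$. Since $dE/p$ is the differential of the rapidity,

$$
\Big\langle\frac1p\Big\rangle=\frac{\min(\zeta,\zeta^*)}{p^*\sinh\zeta}.
\tag{19}
$$

The factor $p^*$ cancels against the one in Eq. (18), and we obtain

$$
y_\eta=\frac{n_\eta}{4\pi}\,\frac{3f_a^2|\mathcal A_{00}|^2}{128\pi^3m_\eta\Gamma_\eta}\,J
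=4.35\times10^{-4}\,(1-\delta_I^2\xi)^2\,J,
\tag{20}
$$

$$
J=\int dE^*\,v(s)\,\frac{\min(\zeta,\zeta^*)}{\sinh\zeta}.
$$

To bound $J$, write $\min(\zeta,\zeta^*)=\zeta-(\zeta-\zeta^*)_+$. In the subtracted term, replace $v$ by its maximum $v_m=v(s_m)$, where $s_m=(m_\eta-m_a)^2$. Both integrals are then elementary:

$$
J\ge\frac{\zeta}{\sinh\zeta}\left[\frac{s_mv_m-4m_{\pi^\pm}^2\,{\rm artanh}\,v_m}{2m_\eta}
-m_av_m\Big(\frac{\sinh\zeta}{\zeta}-1\Big)\right].
\tag{21}
$$

Table II gives the resulting values. For light ALPs, $y_\eta$ is almost as large as $y_0$, and it does not depend on $S$.

**Table II.** Mass-dependent quantities. The row $|c_{\gamma\gamma}|$ refers to gluon dominance, and $J$ is the right side of Eq. (21).

| $m_a$, MeV | 10 | 20 | 30 | 50 | 70 | 100 | 120 |
|---|---|---|---|---|---|---|---|
| $\xi$ | 1.006 | 1.022 | 1.052 | 1.159 | 1.368 | 2.216 | 4.765 |
| $\lvert c_{\gamma\gamma}\rvert$ | 1.86 | 1.87 | 1.88 | 1.92 | 2.00 | 2.31 | 3.17 |
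| $J$, MeV | 123 | 115 | 107 | 91 | 76 | 56 | 44 |
| $y_\eta$, $10^{-5}$ GeV | 4.22 | 3.92 | 3.61 | 3.01 | 2.39 | 1.39 | 0.42 |

### E. Sensitivity of TiMoFey to $a\to\gamma\gamma$

Setting $N=3.84$ in Eq. (1) gives the largest accessible decay constant,

$$
f_a^{\max}=F\,m_a\,|c_{\gamma\gamma}|^{1/2}\Big(\frac{y}{\rm GeV}\Big)^{1/4},\qquad
F=\begin{cases}1.19\times10^7&\text{(stage 1)},\\ 9.10\times10^6&\text{(stage 2)}.\end{cases}
\tag{22}
$$

The floor has $y=\xi^2y_-+y_\eta$, and the estimate has $y=\xi^2y_0+y_\eta$. At stage 1, $y_\eta=0$.

By Eq. (8), the prescription of Ref. [2] corresponds to $y=\xi^2y_0(m_a/m_\pi)^4$. To this we add its $\eta$-mixing term, which is $1.6\times10^{-10}$ GeV at $m_a=10$ MeV and unimportant at the larger masses. The rows marked "Ref. [2]" in Table III are recomputed in this way, with the same geometry and averaging as ours. They are not read from the published contours.

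**Table III.** Projected 95% CL reach $f_a^{\max}$ for gluon dominance, in units of $10^4$ GeV. The last two rows are ratios to the prescription of Ref. [2].

| $m_a$, MeV | 10 | 20 | 30 | 50 | 70 | 100 | 120 |
|---|---|---|---|---|---|---|---|
| Stage 1, Ref. [2] | 0.047 | 0.19 | 0.44 | 1.3 | 2.8 | 7.8 | 19 |
| Stage 1, floor | 0.37 | 0.75 | 1.1 | 2.0 | 3.1 | 6.1 | 13 |
| Stage 1, estimate | 0.64 | 1.3 | 2.0 | 3.5 | 5.4 | 10 | 22 |
| Stage 2, Ref. [2] | 0.080 | 0.31 | 0.72 | 2.1 | 4.6 | 13 | 32 |
| Stage 2, floor | 1.1 | 2.1 | 3.2 | 5.2 | 7.5 | 13 | 25 |
| Stage 2, estimate | 1.2 | 2.4 | 3.7 | 6.3 | 9.4 | 18 | 36 |
| **Gain at stage 2, floor** | **13** | **6.8** | **4.4** | **2.5** | **1.6** | 1.0 | 0.8 |
| **Gain at stage 2, estimate** | **15** | **7.8** | **5.1** | **3.0** | **2.0** | **1.4** | **1.1** |

The direct part of the estimate exceeds the $\pi^0$-mixing yield of Ref. [2] by $(m_\pi/m_a)^4$ at every energy and angle. Its gain of $m_\pi/m_a$ in $f_a$ is therefore independent of the pion spectrum and of our averaging. The $\eta$ decays raise the gain further. Below about 80 MeV, the estimate for stage 1 already surpasses the earlier projection for stage 2.

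The floor allows for the worst possible isoscalar interference. It still exceeds the earlier projection below 79 MeV at stage 1 and below about 100 MeV at stage 2.

The coupling $c_{\gamma\gamma}$ cancels in all these ratios. The same gains thus apply to the democracy scenario and to any other choice of $c_{WW}$ and $c_{BB}$.

For comparison with existing limits we use the NA62 search for $K^+\to\pi^+X$ with 2016–2022 data [19]. The leading-order amplitude of Ref. [5] gives ${\rm Br}(K^+\to\pi^+a)\simeq0.2\,{\rm GeV}^2/f_a^2$. A representative limit of $4\times10^{-11}$ then implies $f_a\gtrsim7\times10^4$ GeV below 100 MeV. This value is indicative, since the experimental limit varies with mass.

Interpolating in Table III, stage 2 passes this value at the following masses:

- about 81 MeV with the prescription of Ref. [2];
- about 66 MeV with the floor;
- about 55 MeV with the estimate.

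For gluon dominance, the largest gains in Table III therefore lie in a region that kaon decays already exclude. They occur in a process that does not depend on flavor-changing couplings. For a larger photon coupling, the crossing mass decreases as $|c_{\gamma\gamma}|^{-1/2}$ instead of $|c_{\gamma\gamma}|^{-1/4}$. We have not re-evaluated the older beam-dump limits, which are updated in Ref. [7]. Like Ref. [2], we leave astrophysical constraints aside.

The fourth root in Eq. (22) keeps the uncertainties moderate. A factor of two in the yield, whether from the continuation in $q^2$ or from the leading-order $\eta$ amplitude, changes $f_a^{\max}$ by at most 19%. The other two hadronic models of Ref. [2] would multiply $y_\eta$ by about 3 or 4. In the opposite direction, a 10 MeV photon threshold would remove roughly a third of $y_\eta$ at the lightest mass. That would lower the reach by less than 10%.

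For $m_a>m_\pi$ the comparison is reversed. Equation (8) shows that Ref. [2] overstates the isovector yield there by $(m_a/m_\pi)^4$. Unless the isoscalar amplitude makes up the difference, its reach in that range is too optimistic by up to a factor $m_a/m_\pi$. We have not computed the isoscalar amplitude and claim no improvement above the pion mass.

## V. Conclusion

The inclusive ALP yield in proton collisions with carbon is at least $\frac23\vartheta^2$ times the $\pi^-$ yield at the same four-momentum. The inequality is exact in the isospin limit and optimal. It survives in a thick target as long as the neutron flux is at most twice the proton flux. Turning it into a sensitivity requires the continuation of the pion spectrum in $q^2$ that earlier projections also assume.

Together with the flux from $\eta\to\pi\pi a$, this bound extends the projected TiMoFey reach for ALPs lighter than about 100 MeV, by more than an order of magnitude at 10 MeV. In the central estimate the improvement persists up to the pion mass. It amounts to a factor of two at 70 MeV, where the reach exceeds the kaon limit and the same gain would otherwise take sixteen times more protons. No change to the beam or the detector is needed. The projections of Ref. [2] for the $B$-boson and for millicharged particles are unaffected.

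Two contributions remain to be calculated: direct emission of ALPs with energies below $m_\pi$, and isoscalar production above the pion mass. The first can only add to the signal found here.
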